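\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\hyp}{{\mathbb H}}
\newcommand{\tM}{\tilde{M}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\scal}{scal}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\title{Macroscopic scalar curvature and Euclidean isoperimetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed $n$-manifold carrying a metric of negative curvature.
Sabourau proved that, for any metric of small enough volume on~$M$, the balls of radius $r \geq 1$ around some point of the universal cover all have at least the volume of their hyperbolic counterparts.
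We give a short proof of this theorem, which applies the Euclidean isoperimetric inequality to one explicit partition of unity.
It needs no minimizing hypersurfaces, no induction on the dimension and no algebraic property of the fundamental group.
The volume only has to be small relative to that of the negatively curved metric, so the proof also recovers Zhang's answer to a question of Guth, with a center independent of the radius.
\end{abstract}

\maketitle

\section{Introduction}

In a Riemannian $n$-manifold $(M,g)$, scalar curvature is the first correction to the Euclidean formula for the volume of a small ball:
\[
\vol B(x,r) = \omega_n \, r^n \left( 1 - \frac{\scal(g,x)}{6(n+2)} \, r^2 + o(r^2) \right),
\]
where $\omega_n$ is the volume of the unit ball of~$\R^n$.
Bounding the scalar curvature from below thus amounts to bounding the volume of infinitesimal balls from above.
The results discussed here are modeled on the following conjecture; see~\cite{schoen} and~\cite{Guth11}.
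All manifolds are connected and of dimension $n \geq 2$.

\begin{conjecture}[Schoen] \label{conj}
On a closed hyperbolic $n$-manifold $(M,{\rm hyp})$, every metric~$g$ with scalar curvature at least $-n(n-1)$ satisfies $\vol(M,g) \geq \vol(M,{\rm hyp})$.
\end{conjecture}

One may replace infinitesimal balls with balls of a definite radius~$r$ in the universal cover~$\tM$.
The \emph{macroscopic scalar curvature} $\scal_r(g,x)$ of~\cite{GuthICM} is the scalar curvature of the simply connected space form whose $r$-balls have the same volume as the $r$-ball around a lift of~$x$.
Macroscopic forms of Conjecture~\ref{conj} are then comparisons between
\[
V_{\tM}(r) = \sup_{x \in \tM} \vol B(x,r)
\]
and the volume $V_{\hyp^n}(r)$ of a hyperbolic $r$-ball.
By the entropy theorem of Besson, Courtois and Gallot~\cite{BCG}, the inequality $\vol(M,g) < \vol(M,{\rm hyp})$ forces $V_{\tM}(r) > V_{\hyp^n}(r)$ beyond some radius depending on~$g$.
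Guth~\cite{Guth11} obtained the comparison at $r=1$ when the ratio of the two volumes is below a dimensional constant, and asked whether one constant could serve for all $r \geq 1$.
Karam~\cite{K15} confirmed this for surfaces, where the sharp statement is now a theorem of Chodosh and Vikman~\cite{CV}, and Balacheff and Karam~\cite{BK19} confirmed it when $g$ is negatively curved.

\medskip

For arbitrary metrics in any dimension, the first estimate uniform in~$r$ is the following one.
The case $a=1$ concerns hyperbolic manifolds.

\begin{theorem}[{Sabourau~\cite[Theorem~1.4 and Corollary~3.10]{Sab}}] \label{theo:sab}
Given $n \geq 2$ and $a \geq 1$, there is $\delta'_{n,a}>0$ with the following property.
Suppose that a closed $n$-manifold~$M$ carries a metric with sectional curvature in $[-a^2,-1]$, and let $g$ be any metric with $\vol(M,g) \leq \delta'_{n,a}$.
Then some point~$x_0$ in the universal cover of~$(M,g)$ satisfies
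\[
\vol B(x_0,r) \geq V_{\hyp^n}(r) \quad \text{for all } r \geq 1.
\]
\end{theorem}

The proof in~\cite{Sab} extends the method of almost minimal separating polyhedra of Papasoglu~\cite{P} and Nabutovsky~\cite{nab} to a variable scale.
It then appeals to Gromov's vanishing theorem for amenable covers and to a quantitative Tits alternative.
For hyperbolic manifolds, Alpert~\cite{A} refined this argument to get $V_{\tM}(r) \geq V_{\hyp^n}(r)$ for all $r \geq 1$ when $\vol(M,g)^2$ is small compared with $\vol(M,{\rm hyp})$.
Zhang~\cite{Z} recently removed the square, which answers Guth's question.
His proof combines a filtration by almost minimal separating polyhedra, amenable reduction, padded partitions of finite metric spaces and residual finiteness.
The center it provides may depend on~$r$.

\medskip

We give a direct proof of a statement which covers both Theorem~\ref{theo:sab} and Zhang's comparison.

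\begin{theorem} \label{theo:main}
Given $n \geq 2$, there is $\delta_n>0$ with the following property.
Let $(M,g_0)$ be a closed $n$-manifold with sectional curvature at most~$-1$, and let $g$ be any metric with $\vol(M,g) \leq \delta_n \vol(M,g_0)$.
Then some point~$x_0$ in the universal cover of~$(M,g)$ satisfies
\[
\vol B(x_0,r) > V_{\hyp^n}(r) \quad \text{for all } r \geq 1.
\]
Equivalently, at some point of~$M$ we have $\scal_r < -n(n-1)$ for all $r \geq 1$.
\end{theorem}

Theorem~\ref{theo:sab} follows, since the Margulis lemma bounds $\vol(M,g_0)$ from below.
The paper~\cite{Sab} also contains variants for polyhedral length spaces and for radii below~$1$, which we do not treat.

\medskip

Theorem~\ref{theo:main} is obtained by rescaling from the next estimate.
Here $\|M\|'$ is Gromov's dual version of the simplicial volume, recalled in Definition~\ref{def:cocycle}.

\begin{theorem} \label{theo:key}
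Let $M$ be a closed oriented Riemannian $n$-manifold.
Suppose that for every $y \in \tM$, there is an integer $m \geq 6$ with $\vol B(y,4m) < e^m$.
Then
\[
\|M\|' \leq C_n \vol(M),
\]
where $C_n$ depends only on~$n$.
\end{theorem}

Our starting point is Gromov's smoothing technique~\cite{gro82}, first applied to Guth's question in~\cite{BK19}.
From an equivariant partition of unity on~$\tM$, it bounds $\|M\|'$ by a sum of integrals $\int f_0 \, df_1 \wedge \dots \wedge df_n$, whose integrands are usually estimated pointwise.
This works, with Gromov's truncated exponential weights, as long as unit balls have a definite volume.
Where they are thin, the partition of unity has to be built at a small scale~$r$, and the pointwise estimate loses a power of~$r$.

We do not estimate the integrands in the thin part.
Each integral is the algebraic volume enclosed by the hypersurface $(f_0,\dots,f_n)$ of~$\R^{n+1}$.
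When $f_0$ is supported in a set of volume~$v$, the isoperimetric inequality bounds it in terms of $v^{1+1/n}$ instead of~$v$.
If we work at a scale where $v$ is about~$r^A$, for a large exponent~$A$, the extra factor $r^{A/n}$ outweighs the loss.

The choice of such a scale is akin to the good balls of~\cite{Guth11}, which go back to~\cite{gro83}.
Both of these papers also exploit an isoperimetric gain, through filling or deformation in spaces of large dimension.
Here the classical inequality in~$\R^{n+1}$ suffices, because it is applied to one term at a time.
Apart from it and calculus with Lipschitz functions, the proof of Theorem~\ref{theo:main} only uses that geodesic simplices have bounded volume in curvature at most~$-1$.

\medskip

Section~\ref{sec:smoothing} contains the smoothing and isoperimetric estimates.
In Section~\ref{sec:scales}, we write down the partition of unity and prove the three theorems above.

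\section{Smoothing and isoperimetry} \label{sec:smoothing}

This section provides the two general inequalities on which the proof rests.
Let $M$ be a closed oriented Riemannian $n$-manifold, $\Gamma$ its fundamental group and $D \subseteq \tM$ a bounded Borel fundamental domain.
Balls are closed and taken in~$\tM$.
We write $dx$ or~$dy$ for the Riemannian measure, $\|\cdot\|_S$ for the essential supremum over a set~$S$, and $t_+=\max\{t,0\}$.
The notation $P \lesssim Q$ means that $P \leq CQ$ with $C$ depending only on~$n$.

Recall that a Lipschitz function~$f$ is differentiable almost everywhere, with $df=0$ almost everywhere on $\{f=0\}$.
By smooth approximation, Stokes' formula holds for forms which are locally finite sums of terms $f_0 \, df_1 \wedge \dots \wedge df_k$ with Lipschitz~$f_i$.

\begin{definition} \label{def:cocycle}
A \emph{straight cocycle} is an alternating $\Gamma$-invariant function $c:\tM^{n+1} \to \R$ such that
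\begin{equation} \label{eq:cocycle}
c(x_0,\dots,x_n) = \sum_{j=0}^n (-1)^j \, c(o,x_0,\dots,\widehat{x_j},\dots,x_n)
\end{equation}
for all $o,x_0,\dots,x_n \in \tM$.
Evaluating $c$ on the vertices of lifted simplices defines a singular cocycle on~$M$.
We let $\|M\|'$ be the supremum of $\langle c,[M] \rangle$ over the straight cocycles with $|c| \leq 1$; compare~\cite{gro82} and~\cite[Section~2]{BK19}.
\end{definition}

\begin{example} \label{ex}
Let $g_0$ be a metric on~$M$ with sectional curvature at most~$-1$.
Any $n+1$ ordered points of~$\tM$ span a geodesic simplex for~$g_0$, defined by iterated coning.
Its volume is at most a constant~$b_n$ depending only on~$n$; see~\cite[\S1.2]{gro82} and~\cite{IY}.
The integral of the volume form of~$g_0$ over this simplex is a $\Gamma$-invariant function of the vertices, which satisfies~\eqref{eq:cocycle} by Stokes' formula.
Its value on~$[M]$ is $\vol(M,g_0)$, because straightening is chain homotopic to the identity.
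Antisymmetrization preserves both the cohomology class and the bound~$b_n$.
This gives the inequality of Gromov and Thurston
\begin{equation} \label{eq:thurston}
\vol(M,g_0) \leq b_n \, \|M\|'.
\end{equation}
\end{example}

For compactly supported Lipschitz functions $f_0,\dots,f_n$ on~$\tM$, set
\[
J(f_0,\dots,f_n) = \int_{\tM} f_0 \, df_1 \wedge \dots \wedge df_n.
\]
This expression is alternating in all $n+1$ functions, by Stokes' formula for $f_0 f_1 \, df_2 \wedge \dots \wedge df_n$.
Our partitions of unity will be indexed by the points of~$\tM$, which makes equivariance automatic.

\begin{definition}
A \emph{kernel} is a family $u=(u_y)_{y \in \tM}$ of nonnegative functions on~$\tM$, Borel in $(y,x)$, with $u_{\gamma y}(\gamma x)=u_y(x)$ for all $\gamma \in \Gamma$, and such that, for some~$L$, every~$u_y$ is $L$-Lipschitz and supported in $B(y,L)$.
Its \emph{mass} is the $\Gamma$-invariant Lipschitz function $\int u_y \, dy$.
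Given kernels $u^0,\dots,u^n$, define
\[
I(u^0,\dots,u^n) = \int_{D \times \tM^n} \big| J(u^0_{y_0},\dots,u^n_{y_n}) \big| \, dy_0 \dots dy_n.
\]
\end{definition}

The functional~$I$ is subadditive in each kernel.
It is also symmetric.
Indeed, the integrand is invariant under the diagonal action of~$\Gamma$, so it does not matter which variable is restricted to~$D$.
If we move the absolute value inside~$J$, we may likewise restrict to~$D$ the integration variable of~$J$ instead of~$y_0$.
Hence
\begin{equation} \label{eq:pointwise}
I(u,\dots,u) \leq \int_D \left( \int u_y(x) \, dy \right) \left( \int |du_y(x)| \, dy \right)^n dx.
\end{equation}

The first inequality is Gromov's smoothing inequality, stopped just before the step~\eqref{eq:pointwise}.

\begin{proposition} \label{prop:smoothing}
Every kernel~$u$ with mass identically~$1$ satisfies
\[
\|M\|' \leq I(u,\dots,u).
\]
\end{proposition}

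\begin{proof}
Let $c$ be a straight cocycle with $|c| \leq 1$.
Lift a smooth triangulation of~$M$ to~$\tM$, and let $t_v$ be the barycentric coordinate of the vertex~$v$.
Fix a vertex~$o$.
Put $\psi_{\gamma o} = \int_{\gamma D} u_y \, dy$ for $\gamma \in \Gamma$, and $\psi_v=0$ for the vertices outside~$\Gamma o$.
The functions $\phi_v(s,x) = (1-s) \, t_v(x) + s \, \psi_v(x)$ form a locally finite, equivariant, Lipschitz partition of unity on $[0,1] \times \tM$.
Therefore, the form
\[
\omega = \sum_{v_0,\dots,v_n} c(v_0,\dots,v_n) \, \phi_{v_0} \, d\phi_{v_1} \wedge \dots \wedge d\phi_{v_n}
\]
descends to $[0,1] \times M$.
By~\eqref{eq:cocycle}, the coefficient $c(v_0,\dots,v_n)$ is a sum of terms each of which is independent of one of the~$v_j$.
Since $\sum_v d\phi_v=0$, it follows that $d\omega=0$.
Thus, $\omega$ has the same integral over $\{0\} \times M$ and $\{1\} \times M$.

For $s=0$, consider a positively oriented simplex $[v_0,\dots,v_n]$ of the triangulation.
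Each of the $(n+1)!$ orderings of its vertices contributes $c(v_0,\dots,v_n)/(n+1)!$ to the integral of~$\omega$ over this simplex, and the other tuples contribute nothing.
So the integral over $\{0\} \times M$ is $\langle c,[M] \rangle$.

For $s=1$, we group the tuples into $\Gamma$-orbits and obtain
\[
\langle c,[M] \rangle = \sum_{\gamma_1,\dots,\gamma_n \in \Gamma} c(o,\gamma_1 o,\dots,\gamma_n o) \, J(\psi_o,\psi_{\gamma_1 o},\dots,\psi_{\gamma_n o}).
\]
By Fubini's theorem, the last factor is the integral of $J(u_{y_0},\dots,u_{y_n})$ over $D \times \gamma_1 D \times \dots \times \gamma_n D$.
These sets partition $D \times \tM^n$, so the sum is at most $I(u,\dots,u)$.
\end{proof}

For the second inequality, recall the functional form of the Euclidean isoperimetric inequality; see~\cite[\S5.6]{EG}.

\begin{theorem}[Sobolev inequality for functions of bounded variation] \label{theo:sobolev}
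Let $\theta \in L^1(\R^{n+1})$ and $P \geq 0$.
Suppose that $|\int \theta \, \partial_j h| \leq P$ for every index~$j$ and every smooth compactly supported function~$h$ with $|h| \leq 1$.
Then
\[
\int |\theta|^{1+\frac{1}{n}} \lesssim P^{1+\frac{1}{n}}.
\]
\end{theorem}

The estimate below is of the type introduced by Wente~\cite{W}.
For the use of isoperimetry to make such estimates independent of the domain, compare~\cite{T}.

\begin{proposition} \label{prop:iso}
Let $f_0,\dots,f_n$ be compactly supported Lipschitz functions on~$\tM$, and let $S=\{f_0 \neq 0\}$.
Then
\[
|J(f_0,\dots,f_n)| \lesssim \vol(S)^{1+\frac{1}{n}} \, \prod_{j=0}^n \|df_j\|_S.
\]
\end{proposition}

\begin{proof}
By homogeneity, it is enough to prove $|J| \lesssim \vol(S)^{1+1/n}$ when $\|df_j\|_S \leq 1$ for all~$j$.
Consider the Lipschitz map $F:[0,1] \times \tM \to \R^{n+1}$ given by
\[
F(s,x) = F_s(x) = \big( s f_0(x),f_1(x),\dots,f_n(x) \big).
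\]
It pulls back $dz=dz_0 \wedge \dots \wedge dz_n$ to $f_0 \, ds \wedge df_1 \wedge \dots \wedge df_n$.
Let $\theta(z)$ be the number of preimages of~$z$, counted with the sign of the Jacobian.
By the area formula~\cite[\S3.3]{EG}, this is an integrable function, defined almost everywhere, and $\int \theta h = \int F^*(h \, dz)$ for every bounded continuous function~$h$.
In particular, $\int \theta = J(f_0,\dots,f_n)$.

Let $h$ be as in Theorem~\ref{theo:sobolev} and let $\alpha = h \, dz_0 \wedge \dots \wedge \widehat{dz_j} \wedge \dots \wedge dz_n$.
Up to null sets, the forms $F_0^*\alpha$ and~$F_1^*\alpha$ agree outside~$S$ and have norm at most~$1$ on~$S$.
By Stokes' formula,
\[
\left| \int \theta \, \partial_j h \right| = \left| \int_{[0,1] \times \tM} F^* d\alpha \right| = \left| \int_{\tM} \left( F_1^*\alpha - F_0^*\alpha \right) \right| \leq 2 \vol(S).
\]
Since $\theta$ takes integer values, Theorem~\ref{theo:sobolev} gives
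\[
|J(f_0,\dots,f_n)| \leq \int |\theta| \leq \int |\theta|^{1+\frac{1}{n}} \lesssim \vol(S)^{1+\frac{1}{n}}. \qedhere
\]
\end{proof}

\section{Thin scales and growth of large balls} \label{sec:scales}

We now construct the kernel to which the two propositions will be applied, and deduce the theorems of the introduction.
Set
\[
r_k = 10^{-k} \quad (k \geq 0), \qquad A = n(n+2).
\]
We begin by sorting the points of~$\tM$ according to the first scale~$r_k$ at which the ball around them has volume at least~$r_k^A$.

\begin{lemma} \label{lem:scales}
There are $\Gamma$-invariant functions $\chi_0,\dots,\chi_N:\tM \to [0,1]$ with sum~$1$ such that $\chi_k$ is $\frac{2}{r_k}$-Lipschitz and every point~$x$ of $U_k=\{\chi_k>0\}$ satisfies
\begin{align}
\vol B(x,2r_k) & \geq r_k^A, \label{eq:lower} \\
\vol B(x,10r_k) & \leq (10 r_k)^A \quad \text{if } k \geq 1. \label{eq:upper}
\end{align}
\end{lemma}

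\begin{proof}
Let $T_k = \{ x \in \tM \mid \vol B(x,r_k) \geq r_k^A \}$.
As $M$ is compact and $A>n$, we have $T_N=\tM$ for some~$N$.
With the convention $d(x,\emptyset)=\infty$, put
\[
\eta_{-1}=0, \qquad \eta_k(x) = \max_{0 \leq j \leq k} \left( 1-\frac{d(x,T_j)}{r_j} \right)_+, \qquad \chi_k = \eta_k-\eta_{k-1}.
\]
The function~$\eta_k$ is $\frac{1}{r_k}$-Lipschitz, and $0 \leq \eta_0 \leq \dots \leq \eta_N=1$.
Suppose that $\eta_k(x) > \eta_{k-1}(x)$.
Then $d(x,T_k)<r_k$, which gives~\eqref{eq:lower}.
If $k \geq 1$, then also $x \notin T_{k-1}$ since $\eta_{k-1}(x)<1$, which gives~\eqref{eq:upper}.
\end{proof}

Assume now the hypothesis of Theorem~\ref{theo:key}, and let $\rho(y)$ be the least integer $m \geq 6$ with $\vol B(y,4m)<e^m$.
For each~$m$, this inequality defines an open $\Gamma$-invariant set.
Hence $\rho$ is Borel, $\Gamma$-invariant and, by compactness of~$M$, bounded.
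We may therefore define kernels $K^0,\dots,K^N$ by
\[
K^0_y(x) = \left( e^{-2d(x,y)} - e^{-2\rho(y)} \right)_+, \qquad
K^k_y(x) = \left( 3-\frac{d(x,y)}{r_k} \right)_+ \quad (k \geq 1).
\]
The first one is the kernel of~\cite{gro82} and~\cite{BK19}, except that we truncate it at a radius depending on~$y$.
This is what will give a single center for all radii.

Let $Z_k$ be the mass of~$K^k$.
For every $k \geq 0$, we have $K^k_y(x) \geq e^{-4}-e^{-12}$ when $d(x,y) \leq 2r_k$.
So~\eqref{eq:lower} yields
\begin{equation} \label{eq:mass}
Z_k \gtrsim r_k^A \quad \text{on } U_k.
\end{equation}
Define
\[
u^k_y = \frac{\chi_k \, K^k_y}{Z_k} \ \text{ on } U_k, \qquad u^k_y=0 \ \text{ elsewhere.}
\]
By~\eqref{eq:mass}, this function equals $\chi_k K^k_y / \max\{Z_k,\varepsilon\}$ on all of~$\tM$ for some $\varepsilon>0$.
Thus, $u^k$ is a kernel, with mass~$\chi_k$.
It varies at scale~$r_k$ in the following sense.

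\begin{lemma} \label{lem:gradient}
Let $0 \leq k \leq N$ and let $S \subseteq \tM$ be a Borel set of diameter at most~$6r_k$.
Then
\begin{equation} \label{eq:gradient}
\int \|du^k_y\|_S \, dy \lesssim r_k^{-1}.
\end{equation}
If $k \geq 1$, we also have $\|du^k_y\|_S \lesssim r_k^{-A-1}$ for every~$y$.
\end{lemma}

\begin{proof}
We drop the index~$k$.
Since $du_y=0$ almost everywhere outside~$U$, we may assume that $S$ is a nonempty subset of~$U$.
Fix $x \in S$ with $Z(x) \leq 2 \inf_S Z$.
We claim that there is a Borel function $w \geq 0$ such that
\begin{equation} \label{eq:w}
\|K_y\|_S + r \, \|dK_y\|_S \lesssim w(y) \qquad \text{and} \qquad \int w(y) \, dy \lesssim Z(x).
\end{equation}

If $k \geq 1$, let $w$ be the indicator function of $B(x,9r)$.
We have $K_y \leq 3$ and $r|dK_y| \leq 1$, and $K_y$ vanishes on~$S$ when $d(x,y)>9r$.
This is the first inequality.
The second one follows from~\eqref{eq:upper} and~\eqref{eq:mass}.

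If $k=0$, let $w(y)=e^{-2d(x,y)}$ when $d(x,y) \leq 2\rho(y)$, and $w(y)=0$ otherwise.
Almost everywhere on~$S$, we have $K_y+|dK_y| \leq 3e^{12} e^{-2d(x,y)}$.
Moreover, $K_y$ vanishes on~$S$ when $d(x,y) > 2\rho(y)$, because $2\rho(y) \geq \rho(y)+6$.
This is the first inequality.
For the second one, observe that the set
\[
E_m = \{ y \in B(x,2m) \mid \rho(y)=m \}
\]
lies in $B(y,4m)$ for each of its points~$y$.
Hence $\vol(E_m) \leq e^m$, by definition of~$\rho$.
Now, $w(y) \leq K_y(x)+e^{-2m}$ on~$E_m$, and $w$ vanishes outside the union of the~$E_m$.
Using~\eqref{eq:mass}, we get
\[
\int w(y) \, dy \leq Z(x) + \sum_{m \geq 6} e^{-m} \lesssim Z(x),
\]
and the claim is proved.

Differentiating $Z=\int K_y \, dy$, we deduce from~\eqref{eq:w} that $r \, \|dZ\|_S \lesssim Z(x)$.
Since $Z \geq \frac{1}{2} Z(x)$ on~$S$, it follows that, almost everywhere on~$S$,
\[
|du_y| \leq \frac{|d\chi| \, K_y + |dK_y|}{Z} + \frac{K_y \, |dZ|}{Z^2} \lesssim \frac{w(y)}{r \, Z(x)}.
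\]
Integration in~$y$ gives~\eqref{eq:gradient}.
When $k \geq 1$, the last assertion follows from $w \leq 1$ and~\eqref{eq:mass}.
\end{proof}

It remains to add up the contributions of the different scales.

\begin{proof}[Proof of Theorem~\ref{theo:key}]
The kernel $u^0+\dots+u^N$ has mass~$1$.
We apply Proposition~\ref{prop:smoothing} to it, expand by subadditivity, and use the symmetry of~$I$ to move a largest index to the front:
\begin{equation} \label{eq:expand}
\|M\|' \leq I(u^0,\dots,u^0) + (n+1) \sum_{k=1}^N \ \sum_{k_1,\dots,k_n \leq k} I(u^k,u^{k_1},\dots,u^{k_n}).
\end{equation}
The mass of~$u^0$ is at most~$1$, and $\int |du^0_y(x)| \, dy \lesssim 1$ for almost every~$x$ by~\eqref{eq:gradient}.
So~\eqref{eq:pointwise} shows that $I(u^0,\dots,u^0) \lesssim \vol(M)$.

Consider one of the other terms.
Fix $y_0 \in D$ and let $S=\{u^k_{y_0} \neq 0\}$.
As $S \subseteq U_k \cap B(y_0,3r_k)$, this set has diameter at most~$6r_k$, and $\vol(S) \lesssim r_k^A$ by~\eqref{eq:upper}.
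Since $r_k \leq r_{k_j}$, Lemma~\ref{lem:gradient} applies to~$S$ for each of the indices $k,k_1,\dots,k_n$.
Together with Proposition~\ref{prop:iso}, it gives
\begin{align*}
\int_{\tM^n} \big| J(u^k_{y_0},u^{k_1}_{y_1},\dots,u^{k_n}_{y_n}) \big| \, dy_1 \dots dy_n
& \lesssim \vol(S)^{1+\frac{1}{n}} \, \|du^k_{y_0}\|_S \, \prod_{j=1}^n \int \|du^{k_j}_y\|_S \, dy \\
& \lesssim r_k^{A+\frac{A}{n}} \, r_k^{-A-1} \, \prod_{j=1}^n r_{k_j}^{-1}
= r_k^{n+1} \, \prod_{j=1}^n r_{k_j}^{-1}.
\end{align*}
We integrate over $y_0 \in D$ and sum over $k_1,\dots,k_n \leq k$.
Since $\sum_{i \leq k} r_i^{-1} \leq 2r_k^{-1}$, the inequality~\eqref{eq:expand} becomes
\[
\|M\|' \lesssim \vol(M) + \sum_{k \geq 1} r_k \vol(M) \lesssim \vol(M). \qedhere
\]
\end{proof}

The comparison with hyperbolic balls now follows by rescaling.

\begin{proof}[Proof of Theorem~\ref{theo:main}]
We may assume that $M$ is oriented, since passing to the orientation cover doubles both volumes and leaves the universal cover unchanged.
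We have
\[
V_{\hyp^n}(r) = n \omega_n \int_0^r \sinh(t)^{n-1} \, dt \leq n \omega_n \, e^{(n-1)r}.
\]
Choose $\lambda \geq \max\{24,4n\}$, depending only on~$n$, with $\lambda^{-n} e^{\lambda/4-n} > n\omega_n$.
Then
\begin{equation} \label{eq:lambda}
\lambda^{-n} \, e^{\frac{\lambda r}{4}-1} > V_{\hyp^n}(r) \quad \text{for all } r \geq 1.
\end{equation}
Set $\delta_n = (2 \, b_n C_n \lambda^n)^{-1}$ and $g'=\lambda^2 g$.
By the assumption on~$g$ and~\eqref{eq:thurston},
\[
C_n \vol(M,g') \leq \frac{\vol(M,g_0)}{2b_n} < \|M\|'.
\]
Thus, $g'$ does not satisfy the hypothesis of Theorem~\ref{theo:key}.
That is, some $x_0 \in \tM$ satisfies $\vol_{g'} B_{g'}(x_0,4m) \geq e^m$ for every integer $m \geq 6$.
Given $r \geq 1$, take $m=\lfloor \lambda r/4 \rfloor \geq 6$.
By~\eqref{eq:lambda},
\[
\vol_g B_g(x_0,r) = \lambda^{-n} \vol_{g'} B_{g'}(x_0,\lambda r) \geq \lambda^{-n} e^m > V_{\hyp^n}(r). \qedhere
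\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:sab}]
A classical consequence of the Margulis lemma is that closed $n$-manifolds with sectional curvature in $[-1,0)$ have volume at least some $v_n>0$; see~\cite{BGS} or~\cite[\S37]{BZ}.
By scaling, a metric~$g_0$ with sectional curvature in $[-a^2,-1]$ has volume at least $v_n a^{-n}$.
So Theorem~\ref{theo:main} applies whenever $\vol(M,g) \leq \delta'_{n,a} := \delta_n v_n a^{-n}$.
\end{proof}

\begin{remark}
Gromov~\cite[\S3]{gro82} proved that $\|M\|'$ equals the simplicial volume~$\|M\|$, a fact not used above.
With it, Theorem~\ref{theo:key} shows that every closed oriented Riemannian $n$-manifold satisfies
\[
\|M\| \lesssim \frac{\vol(M)}{R^n} \, \ell^n, \qquad \text{where } \ell = \log \left( e+\frac{V_{\tM}(R)}{R^n} \right),
\]
for every $R>0$.
To see this, choose an integer~$m$ with $6\ell \leq m \lesssim \ell$ and $(4m)^n \leq e^{m/2}$, and multiply distances by $4m/R$.
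The balls of radius~$4m$ then have volume less than $(4m)^n e^{\ell} < e^m$.
Zhang~\cite{Z} proves this estimate for $R$ less than half the systole.
For $R=1$, it gives the bound on the simplicial volume due to Braun and Sauer~\cite{BrS}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{A} H.~Alpert, \emph{Growth in the universal cover under large simplicial volume}, arXiv:2402.04932.

\bibitem{BK19} F.~Balacheff and S.~Karam, \emph{Macroscopic Schoen conjecture for manifolds with nonzero simplicial volume}, Trans. Amer. Math. Soc. 372 (2019), 7071--7086.

\bibitem{BGS} W.~Ballmann, M.~Gromov and V.~Schroeder, \emph{Manifolds of nonpositive curvature}, Progr. Math. 61, Birkh\"auser, 1985.

\bibitem{BCG} G.~Besson, G.~Courtois and S.~Gallot, \emph{Entropies et rigidit\'es des espaces localement sym\'etriques de courbure strictement n\'egative}, Geom. Funct. Anal. 5 (1995), 731--799.

\bibitem{BrS} S.~Braun and R.~Sauer, \emph{Volume and macroscopic scalar curvature}, Geom. Funct. Anal. 31 (2021), 1321--1376.

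\bibitem{BZ} Yu.~Burago and V.~Zalgaller, \emph{Geometric inequalities}, Grundlehren Math. Wiss. 285, Springer, 1988.

\bibitem{CV} O.~Chodosh and N.~Vikman, \emph{Macroscopic scalar curvature bounds on surfaces}, arXiv:2609.00186.

\bibitem{EG} L.~C.~Evans and R.~F.~Gariepy, \emph{Measure theory and fine properties of functions}, CRC Press, 1992.

\bibitem{gro82} M.~Gromov, \emph{Volume and bounded cohomology}, Publ. Math. Inst. Hautes \'Etudes Sci. 56 (1982), 5--99.

\bibitem{gro83} M.~Gromov, \emph{Filling Riemannian manifolds}, J. Differential Geom. 18 (1983), 1--147.

\bibitem{GuthICM} L.~Guth, \emph{Metaphors in systolic geometry}, Proceedings of the International Congress of Mathematicians, Vol.~II, Hindustan Book Agency, 2010, 745--768.

\bibitem{Guth11} L.~Guth, \emph{Volumes of balls in large Riemannian manifolds}, Ann. of Math. (2) 173 (2011), 51--76.

\bibitem{IY} H.~Inoue and K.~Yano, \emph{The Gromov invariant of negatively curved manifolds}, Topology 21 (1982), 83--89.

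\bibitem{K15} S.~Karam, \emph{Growth of balls in the universal cover of surfaces and graphs}, Trans. Amer. Math. Soc. 367 (2015), 5355--5373.

\bibitem{nab} A.~Nabutovsky, \emph{Linear bounds for constants in Gromov's systolic inequality and related results}, Geom. Topol. 26 (2022), 3123--3142.

\bibitem{P} P.~Papasoglu, \emph{Uryson width and volume}, Geom. Funct. Anal. 30 (2020), 574--587.

\bibitem{Sab} S.~Sabourau, \emph{Macroscopic scalar curvature and local collapsing}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) 55 (2022), 919--936; arXiv:2006.00663.

\bibitem{schoen} R.~Schoen, \emph{Variational theory for the total scalar curvature functional for Riemannian metrics and related topics}, Topics in calculus of variations, Lecture Notes in Math. 1365, Springer, 1989, 120--154.

\bibitem{T} P.~Topping, \emph{The optimal constant in Wente's $L^\infty$ estimate}, Comment. Math. Helv. 72 (1997), 316--328.

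\bibitem{W} H.~Wente, \emph{An existence theorem for surfaces of constant mean curvature}, J. Math. Anal. Appl. 26 (1969), 318--344.

\bibitem{Z} H.~Zhang, \emph{Uniform comparison of hyperbolic ball volumes on the universal cover}, arXiv:2607.10424.

\end{thebibliography}

\end{document}
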